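\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Optimal Saving and the Shape of Intertemporal Marginal Propensities to Consume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intertemporal marginal propensities to consume (iMPCs) measure how aggregate consumption at one date responds to a transfer at another. I characterize the iMPC matrices of stationary incomplete-markets economies with one safe asset. For uniform transfers, every such matrix is a unique mixture of installment rules, each of which starts spending a transfer $K$ periods before it arrives and spends it in $L$ installments of equal present value. Conversely, economies approximate every mixture, and match every interior finite block exactly, even if either the utility function or a constant discount factor is prescribed. Hence iMPCs are nonnegative, and the first row and column give sharp bounds on the whole matrix. For transfers proportional to income, only sign restrictions remain. Even with isoelastic utility and constant discounting, the matrix can robustly fail to be onto, so that stimulus checks cannot produce some demand paths.
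\end{abstract}

\section{Introduction}

Households spend part of a transfer when it is paid, part afterwards, and possibly part in advance. The matrix $M$ of intertemporal marginal propensities to consume (iMPCs) records these responses: $M_{ts}$ is the response of aggregate consumption at date $t$ to a transfer at date $s$. This matrix determines fiscal multipliers in a benchmark heterogeneous-agent model \citep{ARS2024}, and its invertibility allows stimulus checks to replace interest rate policy \citep{Wolf2025}. Evidence on windfalls, such as that of \citet{FHN2021}, measures only its first column. The other columns usually come from a calibrated model.

The theory of optimal saving gives exact answers about how the marginal propensity to consume varies with \emph{wealth}. \citet{CK1996} prove that it declines under hyperbolic absolute risk aversion, \citet{Toda2021} proves a converse, and \citet{Toda2026} shows that under conditional impatience the exact condition is concavity of $-u''/u'''$. To my knowledge, there is no comparable result on how it varies across \emph{dates}. Which properties of a computed iMPC matrix follow from optimization, and which reflect the calibration? Does anything go, as it does for excess demand \citep{Sonnenschein1973,Mantel1974,Debreu1974}?

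I answer these questions for stationary economies with one safe asset, a borrowing constraint, a smooth concave utility function, and Markov income and discount factors. Say that a household follows the \emph{installment rule} $(L,K)$ if it starts spending a transfer $K$ periods before the payment, or at once if it has less notice, and spends it in $L$ consecutive installments of equal present value. Theorem~\ref{thm:nec} shows that every economy responds to uniform transfers exactly like a unique mixture of these rules. No condition on $u'''$ or on the persistence of income is needed. Theorem~\ref{thm:suf} shows that there is no further restriction, even if the interest rate and either the utility function or a constant discount factor are fixed in advance.

The characterization has several consequences. All iMPCs are nonnegative, and the discounted response to a transfer can only decline after the payment. The first column identifies the distribution of $L$ and the first row that of $K$. Only their dependence is left open, which gives sharp bounds on the rest of the matrix. Invertibility, by contrast, is not an implication of the theory. For every constant relative risk aversion (CRRA) utility and every admissible constant discount factor, Theorem~\ref{thm:onto} constructs an economy in which it fails, and the failure survives small changes in the parameters. Finally, Theorem~\ref{thm:inc} characterizes the matrices that arise when transfers are proportional to income. That set is much larger.

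For necessity, I compare a household that hears of a transfer today with an identical household that hears of it tomorrow. From tomorrow on they use the same policies, so the discounted gap between their assets keeps its sign and shrinks. Stationarity turns this observation into linear inequalities on $M$, whose solution set is a simplex with the installment rules as its nonzero vertices. For sufficiency, I construct income processes in which rare events govern how far households look ahead without affecting the aggregate.

The comparison of announcement dates comes from the ``fake news'' decomposition of \citet{ABRS2021}, and the linearized household problem used in the constructions is a finite-tree version of the analysis in \citet{FOW2022}. Section~\ref{subsec:lit} describes these and other debts.

Section~\ref{sec:model} presents the model and the results for uniform transfers. Section~\ref{sec:inc} treats other incidence rules, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

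\section{Optimal saving and intertemporal MPCs}\label{sec:model}

\subsection{Stationary economies}

A unit mass of households face independent copies of an irreducible finite Markov chain $z_t$ with transition matrix $\pi$. Each household solves
\begin{subequations}\label{eq:os}
\begin{align}
&\text{maximize} && \E_0\sum_{t=0}^\infty\Bigl(\prod_{j=1}^t\beta(z_j)\Bigr)u(c_t)\\
&\text{subject to} && c_t+a_t=w_t,\qquad c_t>0,\qquad a_t\ge0,\\
&&& w_t=Ra_{t-1}+y(z_t)+e(z_t)\tau_t.
\end{align}
\end{subequations}
Here $w_t$ is wealth, $a_t$ is saving, $R>0$ is the gross interest rate, $y(z)>0$ is income, and $\beta(z)>0$ is the discount factor. The aggregate transfer $\tau_t$ is distributed according to an \emph{incidence} function $e\ge0$ with stationary mean one. Transfers are \emph{uniform} if $e\equiv1$. Throughout, ``increasing'' and ``decreasing'' have their weak meanings.

\begin{asmp}\label{asmp}
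The function $u$ is twice continuously differentiable on $(0,\infty)$, with $u'>0$, $u''<0$, $u'(0+)=\infty$, and $u'(\infty)=0$. The spectral radius $r$ of the matrix $(\pi(z,z')\beta(z'))$ satisfies $r<1$ and $rR<1$.
\end{asmp}

For a constant discount factor, the last condition reads $\beta<1$ and $\beta R<1$; I call such a $\beta$ \emph{admissible}. I use the following result of \citet[Theorem~2.2]{MST2020} for the problem without transfers. Consider the continuous functions $c(w,z)\in(0,w]$ that are increasing in $w$ and have $u'(c(w,z))-u'(w)$ bounded. This class contains exactly one solution $c^*$ of the Euler equation, $c^*$ is optimal, and iterating the Euler equation from any member of the class converges to $c^*$ uniformly in marginal utility.

An \emph{economy} consists of primitives satisfying Assumption~\ref{asmp} and a distribution of $(a_{-1},z_0)$ that has a finite mean and is invariant under $c^*$. At date 0, households learn a path $\tau=(\tau_0,\tau_1,\dots)$ with finitely many nonzero terms, small enough that $y+e\tau_t>0$. Let $C_t(\tau)$ denote aggregate consumption at date $t$. The economy is \emph{regular} if each $C_t$ is differentiable at $\tau=0$ as a function of any finite set of coordinates. This only says that the object of study exists. For a regular economy, define
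\begin{equation*}
M_{ts}:=\frac{\partial C_t}{\partial\tau_s}(0),\qquad P_{ts}:=R^{s-t}M_{ts},\qquad F_{ts}:=\sum_{j=0}^tP_{js}\qquad(t,s\ge0).
\end{equation*}
In present value, $P_{ts}$ is the share of a date-$s$ transfer that is spent at date $t$, and $F_{ts}$ is the share spent by date $t$. I call $P$ the \emph{discounted iMPC matrix}. Convergence of matrices is always entrywise.

\subsection{Main results}

\begin{defn}[Installment rules]
For $L\in\{1,2,\dots\}$ and $K\in\{0,1,\dots,\infty\}$, let
\begin{equation*}
P^{L,K}_{ts}:=\frac1L\,\ind{(s-K)^+\le t<(s-K)^++L}.
\end{equation*}
Let $\cP$ be the set of mixtures $\sum_{L,K}\theta_{L,K}P^{L,K}$ with $\theta\ge0$ and $\sum\theta_{L,K}\le1$.
\end{defn}

The rule $(1,0)$ describes a hand-to-mouth household. Every column of a mixture sums to $\sum\theta_{L,K}$, so the weights sum to one exactly when transfers are eventually spent in full. Allowing a smaller sum makes $\cP$ closed.

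\begin{thm}[iMPC characterization: necessity]\label{thm:nec}
In every regular economy with uniform transfers, $P\in\cP$. The weights are unique. With $D_{Ls}:=P_{L-1,(s-1)^+}-P_{Ls}$, they are
\begin{equation}
\theta_{L,K}=L(D_{LK}-D_{L,K+1})\quad(K<\infty),\qquad \theta_{L,\infty}=L\lim_{s\to\infty}D_{Ls}.\label{eq:weights}
\end{equation}
\end{thm}

Data concern finitely many dates. Let $\cP_T$ be the set of leading $T\times T$ blocks of the members of $\cP$.

\begin{thm}[iMPC characterization: sufficiency]\label{thm:suf}
The set $\cP_T$ is a simplex of full dimension $T^2$. Fix $R>0$ and fix either
\begin{enumerate}
\item\label{it:u} any utility function satisfying Assumption~\ref{asmp}, or
\item\label{it:beta} any admissible constant discount factor.
\end{enumerate}
The discounted iMPC matrices of regular economies with these primitives and uniform transfers are dense in $\cP$. Moreover, every interior point of $\cP_T$ is exactly the leading block of one of them.
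\end{thm}

In case~\ref{it:u} the construction chooses the income process and state-dependent discount factors, which may exceed one in some states. In case~\ref{it:beta} it chooses the income process and the utility function. CRRA utility makes the consumption function concave \citep[Proposition~2.5 and Remark~2.1]{MST2020}, so by case~\ref{it:u} concavity alone places no further restriction on iMPCs. By case~\ref{it:beta}, neither does conditional impatience alone. I do not characterize the set obtained by fixing both $u$ and $\beta$, although Section~\ref{subsec:onto} gives a result for that case.

\begin{cor}[Shape of iMPCs]\label{cor:shape}
In every regular economy with uniform transfers, for all $t,s\ge0$,
\begin{equation*}
0\le P_{ts}\le P_{00},\qquad P_{t+1,s+1}\le P_{ts},\qquad P_{0,s+1}\le P_{0s},
\end{equation*}
and $P_{t+1,s}\le P_{ts}$ whenever $t\ge s$.
\end{cor}

These restrictions come from aggregation and need not hold for an individual. A household that spends in anticipation of a transfer and then suffers a bad shock may consume less than it otherwise would have. In a stationary cross-section such reversals never dominate. Similarly, no income process makes the discounted response to a windfall hump-shaped.

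Nonnegativity also signs general equilibrium effects. If a share $\alpha\in[0,1)$ of additional output returns to households as uniform income, output solves the Keynesian cross $Y=M(\tau+\alpha Y)$. Because $P$ is nonnegative with column sums at most one, the unique solution with $\sum R^{-t}|Y_t|<\infty$ is $\sum_{n\ge0}\alpha^nM^{n+1}\tau$. Positive transfers therefore never lower output at any date.

The next result says what the response to windfalls (the first column) and the immediate response to announcements (the first row) reveal about the rest of the matrix.

\begin{cor}[Sharp bounds]\label{cor:bounds}
Let $P\in\cP$, $f_t:=P_{t0}$, $g_s:=P_{0s}$, and $k(j):=(s-t+j)^+$. Then
\begin{equation}
\sum_{j=0}^t\bigl(f_j+g_{k(j)}-f_0\bigr)^+\le F_{ts}\le\sum_{j=0}^t\min\{f_j,g_{k(j)}\}.\label{eq:bounds}
\end{equation}
Each bound is attained, at all $(t,s)$ simultaneously, by a member of $\cP$ with the same first row and column. Given only the first column, the sharp bounds are $F_{t-s,0}\le F_{ts}\le F_{t0}$, where $F_{t-s,0}:=0$ for $t<s$.
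\end{cor}

In particular, $0\le F_{ts}-F_{t-s,0}\le g_1+\dots+g_s$. If announcements have little immediate effect, all economies in this class that match the first column therefore have nearly the same matrix. As an illustration, $f_0=0.5$, $f_1=0.2$, and $g_1=0.1$ imply $0.4\le P_{11}\le0.5$.

\begin{exmp}[Alternating income]\label{exmp}
Let $u'(c)=c^{-\gamma}$, let $\beta$ be constant, and set $\rho:=(\beta R)^{1/\gamma}/R$. Suppose income alternates between $1+\eta$ and $R(\rho-\eta)$, where $0<\eta<\rho$. Households save $\eta$ when income is $1+\eta$ and are constrained in the next period. They spend the share $m:=1/(1+\rho)$ of each two-period budget in its first period. Half of the population is in each phase. Hence the first column of $P$ begins with $(1+m)/2$ and $(1-m)/2$, and column $s\ge1$ has the entries $m/2$, $1/2$, and $(1-m)/2$ in rows $s-1$, $s$, and $s+1$. Therefore
\begin{equation*}
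P=\tfrac m2P^{1,0}+\tfrac m2P^{1,1}+(1-m)P^{2,0}.
\end{equation*}
The weights describe the aggregate: no household literally follows one of these rules.
\end{exmp}

\subsection{Demand paths that transfers cannot produce}\label{subsec:onto}

\citet{Wolf2025} shows that uniform transfers can replicate interest rate policy if $M$ is invertible, a property he calls strong Ricardian non-equivalence. He proves that it holds generically in an analytical model with occasionally binding borrowing constraints. One might expect the same in any economy where constraints bind. The next theorem shows otherwise, with the standard preferences.

\begin{thm}[Robust failure of invertibility]\label{thm:onto}
Fix $R>0$, an admissible constant $\beta$, and $u'(c)=c^{-\gamma}$ with $\gamma>0$. There is a regular economy with uniform transfers, in which a positive share of households is constrained, and a nonzero summable sequence $v$ such that
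\begin{equation*}
\sum_{t=0}^\infty v_t(M\tau)_t=0\quad\text{for every bounded path }\tau.
\end{equation*}
Some finitely supported consumption path with zero present value is not a uniform limit of paths $M\tau$ with $\tau$ bounded. These conclusions survive all sufficiently small changes in $\gamma$, $\beta$, $R$, incomes, and the positive transition probabilities.
\end{thm}

The economy combines Example~\ref{exmp} with households that face rare spells of very low income. Those households save just enough to get through such a spell. A transfer that would arrive during the spell reduces this need one for one, so they spend it in advance. The construction is stylized, and the theorem does not say that invertibility fails in usual calibrations. It says that invertibility must be checked in each model.

\subsection{Related literature}\label{subsec:lit}

Table~\ref{tab:lit} places the results next to the closest work.

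\begin{table}[!htb]
\centering\footnotesize
\caption{Selected results on marginal propensities to consume.}\label{tab:lit}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.31\textwidth}>{\raggedright\arraybackslash}X@{}}
\toprule
Result & Object & Conclusion\\
\midrule
\citet{Toda2026} & Individual MPC across wealth & Exact condition for a declining MPC\\
\citet{FOW2022} & Individual response to income and interest rates & Formulas and cross-restrictions\\
\citet{ABRS2021} & Aggregate Jacobians & Decomposition and algorithm\\
\citet{ARS2024} & $M$, proportional incidence & Sufficient statistic for multipliers\\
\citet{Wolf2025} & $M$, uniform transfers & Generic invertibility in an analytical model\\
\midrule
Theorems~\ref{thm:nec} and~\ref{thm:suf} & $M$, uniform transfers & Exactly the mixtures of installment rules, up to closure\\
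Theorem~\ref{thm:onto} & $M$, uniform transfers, CRRA & Robust failure of invertibility\\
Theorem~\ref{thm:inc} & $M$, proportional incidence & Exactly the sign restrictions, up to closure\\
\bottomrule
\end{tabularx}
\end{table}

\citet{CK1996}, \citet{Suen2011}, and \citet{Toda2021,Toda2026} ask which preferences give the marginal propensity to consume a particular shape in every saving problem. I ask which shapes the aggregate response can take at all. Those papers study the level of wealth, and several allow stochastic returns. I use a safe return, so that present values are unambiguous.

The array $G$ in \eqref{eq:G} below is the fake news matrix of \citet{ABRS2021}, discounted and cumulated over dates. They use that matrix to compute Jacobians, whereas I determine which such matrices can occur. \citet{FOW2022} express individual responses through adjusted probabilities, which correspond to the weights $\kappa$ in the appendix. Choosing income to support a prescribed consumption process is in the spirit of \citet{CD1996}. The winding-number criterion behind Theorem~\ref{thm:onto} is classical; \citet{Onatski2006} and \citet{ARS2023} apply it to determinacy.

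Mixture representations have precedents. \citet{ARRS2024} show that a menu cost model is equivalent, to first order, to a mixture of time-dependent pricing models. \citet{Boutros2022} studies boundedly rational households that spend windfalls over a finite planning horizon. Here finite spending horizons describe the aggregate behavior of fully rational households. The last step in the proof of Theorem~\ref{thm:nec} is a discrete form of Khintchine's representation of decreasing densities, and \eqref{eq:bounds} applies the Fr\'echet--Hoeffding bounds.

\section{Proportional transfers and the role of incidence}\label{sec:inc}

In \citet{ARS2024}, changes in aggregate income are shared in proportion to individual income, which corresponds to $e=y/\E y$. Paying such a transfer one period earlier changes who receives it, and part of the argument for Theorem~\ref{thm:nec} fails. To describe what remains, set $F_{-1,s}:=0$ and
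\begin{equation}
G_{t0}:=P_{t0},\qquad G_{ts}:=F_{ts}-F_{t-1,s-1}\quad(s\ge1).\label{eq:G}
\end{equation}
For $s\ge1$, $G_{ts}$ is the additional cumulative spending caused by one more period of notice. Let $\cS$ be the set of matrices $P$ such that
\begin{equation}
G_{t0}\ge0,\qquad\sum_{t=0}^\infty G_{t0}\le1,\qquad G_{ts}\ge G_{t+1,s}\ge0\quad(t\ge0,\ s\ge1).\label{eq:S}
\end{equation}
The last condition says that earlier notice raises spending at first and lowers it at every later date, without ever lowering the cumulative total.

\begin{thm}[iMPC characterization: general incidence]\label{thm:inc}
In every regular economy, with any incidence, $P\in\cS$. Conversely, fix $R>0$ and an admissible constant discount factor. The discounted iMPC matrices of regular economies with these primitives and $e=y/\E y$ are dense in $\cS$.
\end{thm}

Thus proportional incidence is no more restrictive than arbitrary incidence. The first column can have any nonnegative shape, including a hump. The entries $P_{0s}=G_{0s}$, $s\ge1$, can be arbitrarily large, and $P_{11}=P_{00}-G_{01}+G_{11}$ can be negative. The restrictions that Corollary~\ref{cor:shape} adds to \eqref{eq:S} are therefore implications of the theory for stimulus checks, but not for income-weighted responses.

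\section{Conclusion}\label{sec:concl}

With one safe asset, optimal saving and stationarity imply that the iMPC matrix for uniform transfers is a mixture of installment rules, and up to closure they imply nothing else. The weights in \eqref{eq:weights} can be read off an estimated matrix. A negative weight rejects every economy in the class at once, whatever its preferences and income process. Nonnegativity and front-loading are general properties of these economies. Invertibility is not, and most of the structure disappears when transfers are proportional to income.

\appendix
\section{Proofs}

All proofs work with the array $G$ in \eqref{eq:G}. The map from $P$ to $G$ is linear and invertible, also between leading $T\times T$ blocks, because
\begin{equation}
F_{ts}=\sum_{j=0}^tG_{j,(s-t+j)^+}.\label{eq:FG}
\end{equation}
The rule $(L,K)$ has $F_{ts}=L^{-1}\min\{L,\,t+1,\,(t+1+K-s)^+\}$, and hence
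\begin{equation}
G^{L,K}_{ts}=L^{-1}\ind{t<L,\ s\le K}.\label{eq:GLK}
\end{equation}
So $P\in\cP$ says that $G$ is a bivariate survival function. The first subsection verifies this property. The later ones construct economies whose arrays are close to \eqref{eq:GLK}.

\subsection{Monotonicity lemmas and necessity}

Let $1_s$ be the path with a unit transfer at date $s$, and let $(\sigma\tau)_t:=\tau_{t+1}$. Write $c(w,z;\tau)$ for date-0 consumption. It depends only on $\tau_1,\tau_2,\dots$, since $w$ includes the current transfer. When these vanish, it equals $c^*$. Otherwise it is obtained by backward induction as the unique $c\in(0,w]$ that solves
\begin{align}
u'(c)&=\max\{u'(w),\Psi(w-c)\},\label{eq:euler}\\
\Psi(a)&:=R\sum_{z'}\pi(z,z')\beta(z')\,u'\bigl(c(Ra+y(z')+e(z')\tau_1,z';\sigma\tau)\bigr).\notag
\end{align}
The same induction shows that $\Psi$ is decreasing on $[0,\infty)$ (see the next proof) and that $c$ is continuous in $w$ and any finite set of transfers. The following properties are of a standard kind.

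\begin{lem}[Monotone policies]\label{lem:mono}
\begin{enumerate}
\item\label{it:w} Both $c$ and $w-c$ are increasing in $w$.
\item\label{it:tau} $c$ is increasing in $\tau$.
\item\label{it:adv} If $e\equiv1$, $\delta>0$, and $s\ge1$, then both $c(w+\delta,z;\tau-R\delta1_1)$ and $c(w,z;\tau+\delta1_s-R\delta1_{s+1})$ are at least $c(w,z;\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ and $\tilde c$ solve \eqref{eq:euler} for $(w,\Psi)$ and $(\tilde w,\tilde\Psi)$, where $\Psi$ and $\tilde\Psi$ are decreasing. I claim that
\begin{equation}
\tilde w\ge w\ \text{ and }\ \tilde\Psi(a+\tilde w-w)\le\Psi(a)\ \text{for all }a\ge0\quad\Longrightarrow\quad\tilde c\ge c.\label{eq:comp}
\end{equation}
If $\tilde c<c$, then $\tilde w-\tilde c>\tilde w-c\ge0$. Hence $u'(\tilde c)=\tilde\Psi(\tilde w-\tilde c)\le\tilde\Psi(\tilde w-c)\le\Psi(w-c)\le u'(c)$, a contradiction.

If next period's consumption is increasing in wealth, then $\Psi$ is decreasing, and \eqref{eq:comp} with $\tilde\Psi=\Psi$ shows that current consumption is increasing in wealth. Induction from $c^*$ gives this at every date. If $\tilde w>w$ but $\tilde w-\tilde c<w-c$, then $w-c>0$ and $\tilde c>c$. Yet $u'(c)=\Psi(w-c)\le\Psi(\tilde w-\tilde c)\le u'(\tilde c)$, a contradiction. This proves \ref{it:w}.

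Raising $\tau$ lowers $\Psi$, by \ref{it:w} and backward induction, so \eqref{eq:comp} gives \ref{it:tau}. For the first comparison in \ref{it:adv}, we have $\tilde\Psi(a+\delta)=\Psi(a)$, and \eqref{eq:comp} applies. The second follows by induction on $s$. The change raises next period's consumption at every saving level, by the first comparison if $s=1$ and by the case $s-1$ otherwise, so it lowers $\Psi$.
\end{proof}

\begin{lem}[Earlier notice]\label{lem:notice}
In every regular economy, \eqref{eq:S} holds. If transfers are uniform, then in addition
\begin{equation}
G_{ts}-G_{t,s+1}\ \text{is nonnegative and decreasing in $t$, for each }s\ge0.\label{eq:cross}
\end{equation}
\end{lem}

\begin{proof}
A transfer at date 0 alone leaves the policy equal to $c^*$. By Lemma~\ref{lem:mono}\ref{it:w}, it raises consumption and saving at every date. Hence $P_{t0}\ge0$, and the budget constraint gives $F_{t0}\le\E e=1$.

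Next consider two households $A$ and $B$ with the same initial assets and the same shocks. Suppose that they use the same policies from date 1 on, that $c_0^A\ge c_0^B$, and that
\begin{equation*}
X_t:=\sum_{j=0}^tR^{-j}(c_j^A-c_j^B)=R^{-t-1}(w_{t+1}^B-w_{t+1}^A)\qquad(t\ge0).
\end{equation*}
Then $w_1^A\le w_1^B$. Lemma~\ref{lem:mono}\ref{it:w} gives $w_t^A\le w_t^B$ and $c_t^A\le c_t^B$ for all $t\ge1$. Thus $X_t$ is nonnegative and decreasing in $t$ along every history.

Let $\tau_0=0$, and let $A$ learn $\tau$ at date 0, while $B$ learns it unexpectedly at date 1. Both receive the same transfers, so the identity for $X_t$ follows from their budget constraints. Since $B$ follows $c^*$ at date 0, $(a_0^B,z_1)$ has the invariant distribution. Therefore $\E c_0^B=C_0(0)$ and $\E c_j^B=C_{j-1}(\sigma\tau)$ for $j\ge1$.

For $s\ge1$ and $\tau=\delta R^s1_s$, Lemma~\ref{lem:mono}\ref{it:tau} gives $c_0^A\ge c_0^B$, and
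\begin{equation}
\lim_{\delta\downarrow0}\frac{\E X_t}{\delta}=\sum_{j=0}^tR^{s-j}M_{js}-\sum_{j=1}^tR^{s-j}M_{j-1,s-1}=G_{ts}.\label{eq:XG}
\end{equation}
This completes the proof of \eqref{eq:S}.

Now let $e\equiv1$. For $s\ge1$ and $\tau=\delta(R^s1_s-R^{s+1}1_{s+1})$, Lemma~\ref{lem:mono}\ref{it:adv} gives $c_0^A\ge c_0^B$, and the limit in \eqref{eq:XG} becomes $G_{ts}-G_{t,s+1}$. For $s=0$, give $A$ the path $\delta(1_0-R1_1)$ and give $B$ nothing. The path has zero present value, so the identity for $X_t$ still holds. Both households follow $c^*$ from date 1 on, and $c_0^A\ge c_0^B$ by Lemma~\ref{lem:mono}\ref{it:adv}. The limit is $F_{t0}-F_{t1}=G_{t0}-G_{t1}$. This proves \eqref{eq:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By \eqref{eq:G}, $D_{Ls}=G_{L-1,s}-G_{Ls}$ for all $L\ge1$ and $s\ge0$. It is decreasing in $s$ by \eqref{eq:cross}. It is nonnegative for $s\ge1$ by \eqref{eq:S}, and hence also for $s=0$. So the weights \eqref{eq:weights} are nonnegative, and $D_{Ls}=\sum_{K\ge s}\theta_{L,K}/L$, where the sum includes $K=\infty$. Moreover, $0\le G_{ts}\le G_{t0}\to0$ as $t\to\infty$. Therefore
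\begin{equation}
G_{ts}=\sum_{L>t}D_{Ls}=\sum_{L>t}\sum_{K\ge s}\frac{\theta_{L,K}}L=\sum_{L,K}\theta_{L,K}G^{L,K}_{ts}.\label{eq:surv}
\end{equation}
Summing over $t$ at $s=0$ gives $\sum\theta_{L,K}=\sum_tG_{t0}\le1$. Hence $P\in\cP$. Differencing \eqref{eq:surv} recovers \eqref{eq:weights}, so the weights are unique.
\end{proof}

Conversely, every member of $\cP$ satisfies \eqref{eq:S} and \eqref{eq:cross}, by \eqref{eq:GLK}. These inequalities thus characterize $\cP$, which is therefore closed.

\begin{proof}[Proof of Corollaries~\ref{cor:shape} and~\ref{cor:bounds}]
Each $P^{L,K}$ satisfies the linear inequalities of Corollary~\ref{cor:shape}, so every mixture does.

By \eqref{eq:surv}, $G_{ts}=\lambda(L>t,K\ge s)$ for the measure $\lambda(L,K):=\theta_{L,K}/L$. This measure has mass $f_0$, with $\lambda(L>t)=f_t$ and $\lambda(K\ge s)=g_s$. Hence $(f_t+g_s-f_0)^+\le G_{ts}\le\min\{f_t,g_s\}$, and \eqref{eq:FG} gives \eqref{eq:bounds}. For sharpness, give $V\in(0,f_0)$ Lebesgue measure and set $L:=\#\{t\ge0:f_t>V\}$. The choice $K:=\#\{s\ge1:g_s>V\}$ attains all the upper bounds, and $K:=\#\{s\ge1:g_s>f_0-V\}$ attains all the lower bounds. Both define members of $\cP$, since $\sum L\lambda(L,K)=\sum f_t\le1$. If $g$ is unknown, use $0\le G_{ts}\le f_t$ for $s\ge1$ in \eqref{eq:FG}. The choices $K\equiv0$ and $K\equiv\infty$ attain these bounds.
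\end{proof}

\subsection{Forest economies}

A \emph{forest} is a chain whose states are the nodes of finitely many finite rooted trees. From an internal node it moves to a child, and from a leaf it moves to a root, with all these moves having positive probability. A single node is both a root and a leaf. A \emph{weighted forest} also has a number $\kappa(z,z')>0$ on each edge from a parent to a child.

Given $e\ge0$, define $m$ and $\mu_s$ recursively from the leaves. Set $\mu_0:=me$ at every node. At a leaf, set $m:=1$ and $\mu_s:=0$ for $s\ge1$. At an internal node, with sums over its children, set
\begin{equation}
\frac{m(z)}{1-m(z)}=\sum_{z'}\kappa(z,z')m(z'),\qquad\mu_s(z)=(1-m(z))\sum_{z'}\kappa(z,z')\mu_{s-1}(z').\label{eq:rec}
\end{equation}
By induction, $0<m\le1$ and $0\le\mu_s\le m\max e$. With $z_t$ stationary, the \emph{array of the forest} is
\begin{equation}
\begin{aligned}
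G_{t0}&=\E\Bigl[e(z_0)m(z_t)\prod_{j=0}^{t-1}(1-m(z_j))\Bigr],\\
G_{ts}&=\E\Bigl[\mu_s(z_0)\prod_{j=1}^t(1-m(z_j))\Bigr]\qquad(s\ge1).
\end{aligned}\label{eq:Gforest}
\end{equation}
A history that leaves its initial tree by date $t$ passes through a leaf and contributes zero. So the array of a forest is the average of the arrays of its trees, weighted by the shares of time spent in them. Any positive shares can be arranged, by entering each tree with probability proportional to its share divided by its expected duration.

\begin{lem}[Linearization]\label{lem:lin}
Suppose Assumption~\ref{asmp} holds and the chain is a forest. Let $a(z)$ be positive at internal nodes and zero at leaves. Write $a^-(z)$ for its value at the parent of $z$, with $a^-=0$ at roots. Suppose $c(z):=y(z)+Ra^-(z)-a(z)$ is positive and
\begin{equation}
u'(c(z))\ge R\sum_{z'}\pi(z,z')\beta(z')u'(c(z')),\label{eq:node}
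\end{equation}
with equality at internal nodes and strict inequality at leaves. Then the stationary law of $(a^-(z),z)$ is invariant, the resulting economy is regular, and its array \eqref{eq:G} is given by \eqref{eq:Gforest} with
\begin{equation}
\kappa(z,z')=R^2\pi(z,z')\beta(z')\frac{u''(c(z'))}{u''(c(z))}.\label{eq:kappa}
\end{equation}
\end{lem}

\begin{proof}
Let $w(z):=c(z)+a(z)$. The function $\min\{w,c(z)\}$ belongs to the class described after Assumption~\ref{asmp} and equals $c(z)$ at each point $(w(z),z)$. By \eqref{eq:node}, iterating the Euler equation preserves these values. Hence $c^*(w(z),z)=c(z)$, which gives invariance.

Fix a finite set of transfer dates. By continuity, for $(w,\tau)$ near $(w(z),0)$ the constraint binds if $z$ is a leaf and is slack if $z$ is internal. I claim that the policy is continuously differentiable there and that, at $(w(z),0)$,
\begin{equation*}
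dc=m(z)\,dw+\sum_{s\ge1}R^{-s}\mu_s(z)\,d\tau_s.
\end{equation*}
This is clear at leaves, where $c=w$. Suppose it holds at the children of $z$. The implicit function theorem then applies to the Euler equation at $z$. Next period's wealth changes by $R(dw-dc)+e(z')d\tau_1$, so differentiating gives
\begin{equation*}
dc=\sum_{z'}\kappa(z,z')\Bigl[m(z')(dw-dc)+\sum_{s\ge1}R^{-s}\mu_{s-1}(z')\,d\tau_s\Bigr].
\end{equation*}
Solving for $dc$ and using \eqref{eq:rec} proves the claim.

There are finitely many histories up to any date, so the chain rule gives regularity and the formula for $G_{t0}$. In the comparison leading to \eqref{eq:XG}, we have $X_0=\delta\mu_s(z_0)$ and $X_t=(1-m(z_t))X_{t-1}$ to first order. This gives the formula for $G_{ts}$.
\end{proof}

Any positive $c(\cdot)$ that satisfies the conditions on \eqref{eq:node} arises in this way. Take $a(z)$ equal to a small constant at internal nodes and define $y:=c+a-Ra^-$, which is positive and as close to $c$ as desired. It therefore suffices to choose consumption.

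Say that a forest \emph{has spares} if each internal node $z$ has a designated child $z^\dagger$ that is a leaf. Any weighted forest can be given spares by attaching new leaves with probability $\eta$ and weight $\eta$, scaling the other probabilities by $1-\eta$. If $e$ stays bounded, the array \eqref{eq:Gforest} converges to the original one as $\eta\downarrow0$.

\begin{lem}[Realizing the weights]\label{lem:real}
Fix $R>0$ and a weighted forest with spares. In each of the following cases, the remaining primitives and $c(\cdot)>0$ can be chosen so that Assumption~\ref{asmp}, the conditions on \eqref{eq:node}, and \eqref{eq:kappa} hold.
\begin{enumerate}
\item\label{it:ru} The utility function is given.
\item\label{it:rb} An admissible constant $\beta$ is given, together with distinct positive values of $c$ at the nodes that are not spares. Consumption at the spares is then smaller than all these values.
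\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:ru} Let $A:=-u''/u'$. Since $u'(0+)=\infty$, we have $\int_0^1A=\infty$, so the range of the continuous function $A$ contains $[A(1),\infty)$. Let $k(z):=\sum_{z'}\kappa(z,z')$. Give all roots a common value $\alpha(z)$, and set $\alpha(z'):=\alpha(z)k(z)/R$ along edges. If the value at the roots is large, then $\alpha\ge A(1)$ at every node, and we can choose $c(z)$ with $A(c(z))=\alpha(z)$. For a child $z'$ of $z$, set
\begin{equation*}
\beta(z'):=\frac{\kappa(z,z')\,u'(c(z))}{R\,k(z)\,\pi(z,z')\,u'(c(z'))}.
\end{equation*}
Then \eqref{eq:node} holds with equality at internal nodes, and the right side of \eqref{eq:kappa} equals $R\kappa(z,z')\alpha(z')/(k(z)\alpha(z))=\kappa(z,z')$. Finally, take $\beta$ small at the roots. This makes \eqref{eq:node} strict at leaves. It also makes the spectral radius small, because the matrix $(\pi(z,z')\beta(z'))$ tends to a nilpotent one.

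\ref{it:rb} I first choose marginal utilities $x(z)$. At nodes that are not spares, choose $x(z)\in(1,1+\epsilon)$, strictly decreasing in $c(z)$. For each internal $z$, define $x(z^\dagger)$ by $x(z)=\beta R\sum_{z'}\pi(z,z')x(z')$. As $\epsilon\downarrow0$,
\begin{equation*}
x(z^\dagger)\to1+\frac{(\beta R)^{-1}-1}{\pi(z,z^\dagger)}>1.
\end{equation*}
Take $\epsilon$ so small that all $x(z^\dagger)>1+\epsilon$ and $\beta R(1+\epsilon)<1$. The second inequality makes \eqref{eq:node} strict at leaves, since roots are not spares. As a linear function of the chosen values, $x(z^\dagger)$ has a positive coefficient on $x(z)$ and on no other. These functions are therefore distinct, and a generic choice makes their values distinct. Assign to the spares positive consumption levels below the given ones, strictly decreasing in $x$.

Next set $\omega:=1$ at roots and $\omega(z'):=\kappa(z,z')\omega(z)/(\beta R^2\pi(z,z'))$ along edges. The finitely many points $(c(z),x(z))$ are strictly decreasing. So there is a smooth function $u'$, with a negative derivative and limits $\infty$ and $0$, that passes through each of them with slope $-\omega(z)$. It satisfies \eqref{eq:kappa}.
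\end{proof}

The next lemma supplies the vertices. For $L,n\ge1$ and $K\ge1$, a \emph{comb} is a tree with a main path $1,2,\dots,nL$. At each of the nodes $L,2L,\dots,(n-1)L$, a separate side path $d_1,\dots,d_K$ branches off with probability $\epsilon$. Let $e(d_s)$ be the same on all side paths and independent of $\epsilon$, as is $e$ on the main path.

\begin{lem}[Combs]\label{lem:comb}
Let $\epsilon\downarrow0$. Suppose the weights within side paths are fixed and the weights on edges into side paths tend to infinity. Suppose the weights on the main path tend to zero or, if $L=1$, stay bounded. Then
\begin{equation}
G_{ts}\to\frac{n-1}{nL}\,e(d_s)\,\ind{t<L}\quad(1\le s\le K),\qquad G_{ts}\to0\quad(s>K).\label{eq:comb}
\end{equation}
If $e\equiv1$, then $P\to(1-1/n)P^{L,K}+(1/n)P^{L,0}$.
\end{lem}

\begin{proof}
The stationary distribution tends to the uniform distribution on the main path. At a node with one child $z'$, \eqref{eq:rec} gives $\mu_s(z)/m(z)=\mu_{s-1}(z')/m(z')$. Hence $\mu_{s-1}(d_1)/m(d_1)$ equals $e(d_s)$ for $s\le K$ and zero for $s>K$, and $m(d_1)>0$ does not depend on $\epsilon$.

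At a branching node, the term for $d_1$ dominates both sums in \eqref{eq:rec}. So $m\to1$ and $\mu_s\to\mu_{s-1}(d_1)/m(d_1)$ for $s\ge1$. At the leaf $nL$, we have $m=1$ and $\mu_s=0$. At the other main nodes, $m$ and $\mu_s$ tend to zero. Substituting into \eqref{eq:Gforest} gives \eqref{eq:comb}. If $e\equiv1$, then $G_{t0}$ tends to the fraction of main nodes that lie exactly $t$ steps before the next multiple of $L$, which is $L^{-1}\ind{t<L}$. Comparison with \eqref{eq:GLK} gives the last claim.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
By \eqref{eq:GLK}, the leading block of $P^{L,K}$ does not depend on $K$ once $K\ge T-1$. For $L>T$, it is $T/L$ times the block of $P^{T,K}$. Hence $\cP_T$ is the convex hull of zero and the $T^2$ blocks with $L\le T$ and $K<T$. These are linearly independent, again by \eqref{eq:GLK}, so $\cP_T$ is a simplex of dimension $T^2$.

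Let $\mathcal Q$ be the set of matrices $P$ of weighted forests with spares and $e\equiv1$. By Lemmas~\ref{lem:lin} and~\ref{lem:real}, each is the matrix of a regular economy with the prescribed primitives, in either case of the theorem. In particular, $\mathcal Q\subset\cP$. Taking unions of forests shows that $\mathcal Q$ is convex.

The closure of $\mathcal Q$ contains the matrix of every weighted forest, because spares can be added. Lemma~\ref{lem:comb}, followed by $n\to\infty$, shows that it contains $P^{L,K}$ for $1\le K<\infty$. The case $n=1$ gives $P^{L,0}$. Letting $K\to\infty$ gives $P^{L,\infty}$, and letting $L\to\infty$ gives zero. The closure is therefore $\cP$.

Finally, the leading blocks of $\mathcal Q$ form a convex dense subset of $\cP_T$. A convex set in a finite-dimensional space contains the interior of its closure, so every interior point of $\cP_T$ is attained.
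\end{proof}

\subsection{Invertibility and general incidence}

I use the following classical fact \citep[Chapter~1]{BG2005}. If a Laurent polynomial $\phi(\zeta)=\sum\phi_k\zeta^k$ has no zero on the unit circle, then the Toeplitz matrix $(\phi_{t-s})_{t,s\ge0}$ is a Fredholm operator on $\ell^1$. Its index is minus the winding number of $\phi$ around zero. Finite-rank perturbations preserve the index.

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
\emph{Step 1: the symbol.} In a forest economy, \eqref{eq:Gforest} vanishes once $t$ or $s$ exceeds the depth of the forest. So only finitely many weights $\theta_{L,K}$ are nonzero, all with $K<\infty$. They sum to $\sum_tG_{t0}=1$, because $m=1$ at leaves. For $s\ge K$, the entry $P^{L,K}_{ts}$ depends only on $t-s$. Hence $M$ differs in finitely many entries from the Toeplitz matrix with symbol
\begin{equation*}
\phi(\zeta)=\sum_{L,K}\frac{\theta_{L,K}}L\sum_{j=0}^{L-1}(R\zeta)^{j-K}.
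\end{equation*}
For forests of bounded depth, $\phi$ is a continuous linear function of $G$. The symbol of a forest is the time-weighted average of the symbols of its trees.

\emph{Step 2: three kinds of trees.} I specify marginal utility $x=c^{-\gamma}$, with $x=1$ at every root and $x\ge1$ at every leaf. Since $\beta R<1$, \eqref{eq:node} is then strict at leaves for any union of these trees.

A single node has symbol 1. The two-node path of Example~\ref{exmp} has $x=1/(\beta R)$ at its leaf, and its symbol is
\begin{equation*}
b(\zeta)=b_1\zeta+\frac12+\frac m{2R}\zeta^{-1},\qquad b_1:=\frac{(1-m)R}2>0.
\end{equation*}
For $K\ge1$, take a comb with $L=1$, set $x=1$ on the main path, and set
\begin{equation*}
x(d_1)=\frac{1-\beta R(1-\epsilon)}{\beta R\epsilon}>1,\qquad x(d_{i+1})=\frac{x(d_i)}{\beta R}.
\end{equation*}
Then \eqref{eq:node} holds with equality at internal nodes. By \eqref{eq:kappa}, the weights are $\beta R^2(1-\epsilon)$ on the main path and $R(\beta R)^{-1/\gamma}$ within side paths. On edges into side paths they equal $R(1-\beta R(1-\epsilon))x(d_1)^{1/\gamma}$, which tends to infinity. By Lemma~\ref{lem:comb}, the symbol tends to $(1-1/n)(R\zeta)^{-K}+1/n$ as $\epsilon\downarrow0$. Taking $n$ large and then $\epsilon$ small therefore approximates $(R\zeta)^{-K}$ uniformly on the unit circle.

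\emph{Step 3: winding number one.} For an integer $J\ge2$, let
\begin{equation*}
f(\zeta):=b_1\zeta\Bigl(1+\frac1{2\zeta}\Bigr)^J=b_1\zeta+\frac{b_1J}2+\frac{b_1J(J-1)}8\zeta^{-1}+\cdots.
\end{equation*}
On the unit circle $1+1/(2\zeta)$ has a positive real part. So $f$ has no zero there and has winding number one. For large $J$, we have $f=b+\sum_{K=0}^{J-1}\alpha_K(R\zeta)^{-K}$ with every $\alpha_K>0$. Combine the trees of Step~2 with time shares proportional to $1,\alpha_0,\dots,\alpha_{J-1}$. By Lemma~\ref{lem:lin}, this gives a regular economy whose symbol is as close as desired to a positive multiple of $f$. We may thus assume that $\phi$ has no zero on the circle and has winding number one. Households at the leaves are constrained.

\emph{Step 4: conclusion.} The transpose of $M$ is a finite-rank perturbation of the Toeplitz matrix with symbol $\phi(1/\zeta)$, so it has index $+1$ on $\ell^1$. Hence there is a nonzero $v\in\ell^1$ with $\sum_tv_tM_{ts}=0$ for all $s$. Since $M$ is banded with bounded entries, $\sum_tv_t(M\tau)_t=0$ for every bounded $\tau$.

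Because $\sum_tR^{-t}M_{ts}=R^{-s}\ne0$, the sequence $v$ is not proportional to $(R^{-t})$. So some finitely supported path $h$ satisfies $\sum R^{-t}h_t=0$ and $\sum v_th_t\ne0$. For every bounded $\tau$,
\begin{equation*}
\sup_t|h_t-(M\tau)_t|\ge\frac{|\sum_tv_th_t|}{\sum_t|v_t|}>0.
\end{equation*}

For robustness, regard the equalities in \eqref{eq:node} as equations for saving at the internal nodes. They are the first-order conditions for maximizing expected discounted utility within each tree. The Hessian is negative definite, because the affine map from $a(\cdot)$ to $c(\cdot)$ is injective. By the implicit function theorem, the solution varies continuously with the parameters listed in the theorem. Positivity of saving and consumption and the strict inequalities at leaves persist. Lemma~\ref{lem:lin} therefore still applies, $\phi$ varies continuously, and its winding number remains one.
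\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
Necessity is Lemma~\ref{lem:notice}. For the converse, first allow any $e\ge0$, without normalizing its mean. Let $\mathcal K$ be the closure of the set of pairs $(\E e,G)$ generated by weighted forests through \eqref{eq:Gforest}. Scaling $e$ and taking unions of forests show that $\mathcal K$ is a convex cone. It contains two families of pairs.

First, take a path with $j+1$ nodes and weights $\epsilon$. Let $e=j+1$ at the root and $e=0$ elsewhere. Then $\E e=1$ and $\mu_s=0$ for $s\ge1$. As $\epsilon\downarrow0$, $G_{ts}\to\ind{t=j,\ s=0}$.

Second, take a comb as in Lemma~\ref{lem:comb} with $n=2$. Let $e(d_K)=2L$ and $e=0$ elsewhere. Then $0\le G_{t0}\le\E e\to0$, and \eqref{eq:comb} gives $G_{ts}\to\ind{t<L,\ s=K}$.

Now fix $P\in\cS$ and $T$. By \eqref{eq:S}, the leading $T\times T$ block of its array is the block of a nonnegative combination of these limits. Putting the weight $1-\sum_{t<T}G_{t0}$ on $j=T$ makes the first coordinate of the combination equal to one. Hence the block is approximated by weighted forests with $\E e\to1$ and, after rescaling, with $\E e=1$. By continuity, we may take the values of $e$ to be positive and distinct.

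It remains to make incidence proportional to income. Add spares with probability and weight $\eta$, and apply Lemma~\ref{lem:real}\ref{it:rb} with $c=e$ at the original nodes. Consumption at the spares is below $\min e$. Choose saving at the internal nodes to be at most $\eta$ and small enough that income is positive. As $\eta\downarrow0$, $y/\E y$ converges to $e$ at the original nodes and stays bounded at the spares. By Lemma~\ref{lem:lin}, the economy with incidence $y/\E y$ is regular, and its array converges to that of the original forest. Since $T$ is arbitrary, the matrices of these economies are dense in $\cS$.
\end{proof}

\end{document}
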